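\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eff}{\operatorname{eff}}

\title{Text Determines the Weights of a Transformer:\\ A Revealed Preference Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A language model is observed through the probabilities with which it continues strings of tokens. Do these probabilities determine its weights? Existing identification theorems for deep transformers let the analyst choose the input vectors, whereas text supplies only finitely many vectors, all unknown. I treat each attention head as a Luce rule and each text as a menu. For LLaMA-type decoders of any depth, with width $d$ and at least $2d+3$ tokens, I show that the next-token probabilities on a finite set of texts generically determine every weight, including the embeddings, up to the standard symmetries. With fewer than $d$ tokens, identification fails.
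\end{abstract}

\section{Introduction}

A language model is a stochastic choice rule: given a text, it chooses the next token. An outside analyst sees these choices and nothing else. Can two models with different weights make the same choices? If they can, statements about a model's heads, neurons or embeddings need not be facts about its behavior, and weight extraction has no well-defined target.

Much is known when the analyst may submit arbitrary \emph{vectors}. \citet{bhatt} recover one attention head, and \citet{kim} recover one layer of many heads. \citet{henry} conjectured that deep softmax attention networks are generically identified, and \citet{kondaA} proved this. The strongest result I know is due to \citet{kondaB}. Outside a proper algebraic set of weights, the function that a LLaMA-style decoder computes on continuous inputs determines its weights up to explicit symmetries. I call this kind of access the \emph{laboratory setting}.

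In the \emph{field setting}, the analyst can submit only text. The network is then evaluated on sequences drawn from a fixed finite table of embeddings. The table is unknown, and a rival model may use a different one. Agreement on text therefore does not give agreement on any common input vector, let alone an open set of them. Linear algebra recovers the output layer up to a change of basis \citep{roeder,carlini}, but says nothing about the layers below it. Recent work on extraction from token inputs notes that further equivalences may exist on a discrete domain \citep{tokenid}. To my knowledge, identification of a deep transformer from text has remained open.

This paper settles the question for decoders with RMS normalization, causal softmax attention, rotary position embeddings, grouped queries and SwiGLU feed-forward layers. Suppose the width is $d$ and there are at least $2d+3$ tokens. Theorem~\ref{thm:field} shows that, outside a closed set of measure zero, next-token probabilities determine all weights up to the standard symmetries. The rival may be any model of the same architecture. The vocabulary requirement does not grow with depth or with the number of neurons, and it is optimal up to a factor of about two.

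The starting point is an idea of \citet{suleymanov}, who identifies a mixture of two Luce rules from choices across menus. He cancels one component with a \emph{cross instability} measure and uses the fact that the remaining denominator is additive in the menu. This gives an algebraic equation for each utility ratio. An attention head is also a Luce rule \citep{luce}, and its menu is the preceding text. If two tokens occur in proportion $m:1$ in a long text, a layer of heads returns
\[
\text{constant}+\sum_h P_h\,\frac{m}{m+\lambda_h},
\]
where $\lambda_h$ is head $h$'s utility ratio. Additivity makes each denominator linear in the menu, so each head can be isolated by extrapolating to the signed menu at which its denominator vanishes. Menu variation thus replaces the input variation that text does not offer.

The proof has three parts. First, menu variation shows that texts over $2d+1$ tokens leave only countably many rival models. Second, a rival that also survives two further tokens must reproduce the true network on an open set of vectors, after an unknown analytic re-encoding of the inputs. Third, this re-encoding can be continued to very large inputs. There all layers act in parallel, the network becomes a single mixture of Luce rules, and the re-encoding is forced to be the identity.

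Several ingredients have precedents. Identifying Luce mixtures from menus goes back at least to \citet{chierichetti}. \citet{kim} separate the heads of one layer by repeating input vectors and interpolating a rational function, which is the closest precedent for Lemma~\ref{lem:menu}. Viewing attention as a function of token frequencies is standard \citep{vuckovic}. Separating sigmoids by their singularities is classical \citep{sussmann,fefferman}, as is the use of generic experiments to distinguish analytic models \citep{sontag}; see \citet{sarangi} for attention. When the re-encoding is known to be the identity, Theorem~\ref{thm:lab} is a form of the result of \citet{kondaB}, and I claim no novelty for that case.

Section~\ref{sec:model} sets up the model. Section~\ref{sec:lab} treats laboratory data with an unknown re-encoding. Section~\ref{sec:field} treats text, and Section~\ref{sec:concl} concludes.

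\section{The Model}\label{sec:model}

An \emph{architecture} specifies integers $L,H,M\ge1$ and $r\ge2$ with $d=Hr\ge3$, a number $\varepsilon>0$, an orthogonal $r\times r$ matrix $R$, and a finite vocabulary $\W$. A \emph{prompt} is a finite nonempty sequence of vectors in $\R^d$. Each token $v$ has an embedding $e_v\in\R^d$. A \emph{text} is a finite nonempty sequence of tokens, read as the prompt of their embeddings. Put
\[
N(x)=\frac{x}{\sqrt{\varepsilon+|x|^2}},\qquad \sigma(s)=\frac1{1+e^{-s}}.
\]
The map $N$ is an analytic diffeomorphism onto the open unit ball.

A prompt passes through $L$ blocks. Each block consists of a sublayer of $H$ heads followed by a sublayer of $M$ neurons. A sublayer that receives $(x_1,\dots,x_n)$ computes $z_i=N(x_i)$ and adds to $x_i$ the outputs of its units at position $i$.

Head $h$ has weights $Q_h,K_h,B_h\in\R^{r\times d}$ and $O_h\in\R^{d\times r}$. Write $A_h^{(k)}=Q_h^\top R^kK_h$ and $V_h=O_hB_h$. Its output is
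\begin{equation}\label{eq:head}
\frac{\sum_{j\le i}\exp\bigl(z_i^\top A_h^{(i-j)}z_j\bigr)V_hz_j}{\sum_{j\le i}\exp\bigl(z_i^\top A_h^{(i-j)}z_j\bigr)}.
\end{equation}
Neuron $g$ has weights $a_g,b_g,w_g\in\R^d$. With $C_g=a_gb_g^\top$, its output is
\[
(w_g\cdot z_i)\,\sigma(w_g\cdot z_i)\,C_gz_i .
\]
Let $F(x_1,\dots,x_n)$ be the vector at position $n$ after the last block, and write $G(y)=F(y)$ for prompts of length one. These maps are analytic, and $F(x_1,\dots,x_n)-x_n$ is bounded. The next token is $v$ with probability proportional to $\exp(\gamma_v\cdot N(F))$, where the $\gamma_v\in\R^d$ are further weights.

The model covers several familiar cases.
\begin{itemize}
\item \textbf{Positions.} A block-diagonal rotation $R$ gives rotary embeddings with any frequencies. The choice $R=I$ gives no positional encoding.
\item \textbf{Grouped queries.} Heads in a block may share $K_h$ and $B_h$ in any pattern fixed by the architecture. The matrices $Q_h$ and $O_h$ are never shared.
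\item \textbf{Gains.} Normalization gains and constant factors can be absorbed into adjacent weights. This gives the LLaMA architecture \citep{touvron} with untied embeddings.
\end{itemize}

\begin{definition}[Equivalence]
Fix a token $v_0$. The \textbf{effective weights} are $e_v$, $\gamma_v-\gamma_{v_0}$, $A_h^{(k)}$, $V_h$, $w_g$ and $C_g$. Two transformers are \textbf{equivalent} if their effective weights coincide after an orthogonal change of basis of $\R^d$ and a permutation of the units within each sublayer.
\end{definition}

Equivalent transformers assign the same probabilities to every text. The goal is a generic converse.

Assume $|\W|\ge2d+3$. Fix further tokens $v_1,\dots,v_d$, and let $U$ have rows $(\gamma_{v_i}-\gamma_{v_0})^\top$. The log-odds of these tokens reveal $UN(F)$, which I call the \emph{output}. If $U$ is invertible, exactly one orthogonal change of basis makes it lower triangular with positive diagonal. Such a transformer is \emph{normalized}.

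Fix a set $\W_0$ of $2d+1$ tokens and a token $c\in\W_0$. A \emph{core} $\theta$ consists of a normalized $U$, the weights of all sublayers, and the embeddings of $\W_0$. Cores form a convex open subset $\Theta$ of a Euclidean space.

I use two standard tools. First, an analytic function on a connected open set vanishes either identically or on a null set. Second, sets defined from arithmetic and $\exp$ by first-order formulas, called \emph{definable}, form an o-minimal structure \citep{wilkie}. They therefore have a dimension with the following properties \citep{dries}.
\begin{itemize}
\item A definable set is measurable and has the same dimension as its closure. It is null exactly when it has positive codimension. It is finite if it is discrete.
\item Definable maps do not raise dimension, and finite-to-one definable maps preserve it.
\item For a definable map, the set of values whose fiber has dimension $k$ is definable. The dimension of its preimage exceeds its own by $k$.
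\end{itemize}

\section{Laboratory Data}\label{sec:lab}

This section compares two networks that agree on an open set of vectors after an unknown re-encoding. Throughout, $\Sph$ is the unit sphere of $\R^d$ and $\Pi_\eta=I-\eta\eta^\top$.

\subsection{Separation and Regularity}

The first lemma separates a mixture of binary Luce rules into its components.

\begin{lemma}[Separation]\label{lem:sep}
Let the domain be $\R^d$, $\Sph$ or $\Sph\times\Sph$, and let $\mathbb K$ be the field of quotients of complex polynomial functions on it. Let $s_i,s'_j$ be finitely many real polynomial functions.
\begin{enumerate}
\item If no nontrivial integer combination of the $s_i$ is constant, then the $e^{s_i}$, and hence the $\sigma(s_i)$, are algebraically independent over $\mathbb K$.
\item Suppose the $s_i$ are nonconstant and distinct up to sign, and likewise the $s'_j$. Let $P_i,P'_j$ be nonzero polynomial maps such that
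\[
\textstyle\sum_iP_i\sigma(s_i)-\sum_jP'_j\sigma(s'_j)
\]
is polynomial. Then the terms can be paired so that each $(s'_i,P'_i)$ is either $(s_i,P_i)$ or $(-s_i,-P_i)$. The displayed difference is the sum of $P_i$ over the pairs of the second kind.
\end{enumerate}
\end{lemma}

\begin{proof}
In stereographic coordinates, polynomials on spheres are rational functions. An algebraic relation in part 1 has the form $\sum_jp_je^{t_j}=0$, with $p_j\ne0$ rational and all differences $t_j-t_{j'}$ nonconstant. Restrict to a line on which these properties persist, and take a shortest relation of this form there. Divide by its first term and differentiate. The result is shorter, so all its coefficients vanish, and $e^{t_2-t_1}$ is rational. But $t_2-t_1$ has a pole on the Riemann sphere, where its exponential has an essential singularity. This proves part 1.

For part 2, since $\sigma(-s)=1-\sigma(s)$, it suffices to show that $1$ and the $\sigma(s_i)$ are linearly independent over $\mathbb K$ whenever the $s_i$ are nonconstant and distinct up to sign. Consider a relation in which every $\sigma(s_i)$ has a nonzero coefficient. Modulo constants, the $s_i$ generate a free abelian group. Let $T_1,\dots,T_k$ be the exponentials of real representatives of a basis. They are algebraically independent by part 1, and
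\[
\sigma(s_i)=\frac1{1+c_iT^{n_i}},\qquad c_i>0,\quad n_i\in\mathbb Z^k\setminus\{0\}.
\]
Choose $i$ with $|n_i|$ maximal, and then change basis so that $n_i=(p,0,\dots,0)$ with $p>0$. As a function of $T_1$, this term has a pole at $\zeta=c_i^{-1/p}e^{\pi\sqrt{-1}/p}$. Term $j$ has a pole there only if $n_j=(q,0,\dots,0)$ and $c_j\zeta^q=-1$. Then $q/p$ is an odd integer, and maximality gives $q=\pm p$. Hence $c_j=c_i^{\pm1}$ and $s_j=\pm s_i$, so $j=i$. The pole cannot cancel, a contradiction.
\end{proof}

For a core $\theta$, define
\begin{align*}
\Phi(y)&=\bigl(N(G(y)),\,N(F(e_c,y))\bigr),\\
\Sigma&=\{y:\det DG(y)=\det D_yF(e_c,y)=0\},\\
\Xi&=\{y:G(y)=F(e_c,y)\}.
\end{align*}
Outside $\Sigma$, one of the two components of $\Phi$ is a local diffeomorphism. The set $\Xi$ contains the inputs at which the preceding token has no effect.

\begin{definition}[Regularity]
A core is \textbf{regular} if the following hold.
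\begin{enumerate}
\item[(a)] Each of these families, indexed over the whole network, is linearly independent over $\mathbb Q$: the $V_h$; the $A_h^{(k)}$, for each fixed $k\in\{1,\dots,r\}$; the $w_g$; and the maps $\eta\mapsto(w_g\cdot\eta)\Pi_\eta C_g\eta$ on $\Sph$.
\item[(b)] In each block, the matrices $(A_h^{(1)})^\top$ have no common nonzero null vector.
\item[(c)] The sets $\Sigma$ and $\Xi$ have dimension at most $d-2$.
\end{enumerate}
\end{definition}

Regularity depends only on the effective weights.

\begin{proposition}[Generic Regularity]\label{prop:reg}
Almost every core is regular.
\end{proposition}

\begin{proof}
Each of the countably many rational relations in (a) is a nontrivial polynomial condition, because it is linear in the unshared weights $O_h$, $Q_h$, $w_g$ or $a_g$. Condition (b) holds when each $K_h$ has rank $r$ and the $Q_h$ of each block stack to an invertible matrix.

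For (c), it suffices to show that both sets have codimension at least two in the space of pairs $(\theta,y)$. List the columns of the $O_h$ and the vectors $a_g$ as $o_1,o_2,\dots$, in order of sublayers and beginning with the columns of one head. For either of the prompts $(y)$ and $(e_c,y)$, let $X^k$ be the final vector at the last position when all columns after $o_k$ are set to zero. Then
\[
X^0=y,\qquad X^k=X^{k-1}+\kappa_ko_k,
\]
where neither $X^{k-1}$ nor the scalar $\kappa_k$ depends on $o_k$.

Consider a point of $\Xi$. If some $\kappa_k$ differs between the two prompts, take the last such $k$. Equality of the two values of $X^k$ then determines $o_k$ from the other variables, which gives codimension $d$. Otherwise $\kappa_1$ and $\kappa_2$ agree for the two prompts. By \eqref{eq:head}, two rows of the first head's matrix $B_h$ are then orthogonal to $N(e_c)-N(y)$. This has codimension at least two.

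Let $\Sigma^k$ be the set on which $\det D_yX^k=0$ for both prompts, so $\Sigma^0=\emptyset$. With $J=D_yX^{k-1}$,
\[
\det D_yX^k=\det J+(\nabla_y\kappa_k)^\top\operatorname{adj}(J)\,o_k .
\]
Thus $\Sigma^k$ is given by two affine equations in $o_k$. I claim that their augmented $2\times(d+1)$ coefficient matrix has rank two somewhere. Granting this, there are three cases. Where the rank is two, the equations impose codimension two. The rank-one locus has positive codimension, and the equations impose one more. The rank-zero locus lies in $\Sigma^{k-1}$. Induction on $k$ then finishes the proof.

To prove the claim, set every $Q_h=0$, so that attention is uniform. It suffices to make both matrices $J$ invertible and the two rows $(\nabla_y\kappa_k)^\top J^{-1}$ different. If $o_k$ belongs to a head, set all earlier columns to zero. Then $J=I$, and the two gradients differ by a factor of two. If $o_k$ belongs to a neuron, take $y=0$, take $o_1$ small, and set the other earlier columns to zero. The row in question is the gradient of
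\[
x\mapsto(b_g\cdot N(x))(w_g\cdot N(x))\,\sigma(w_g\cdot N(x))
\]
at the neuron's input. For the prompt $(y)$, the input and this gradient are both zero. For $(e_c,y)$, we can make the input a nonzero vector $x$, and the gradient there is nonzero when $b_g=w_g=x$.
\end{proof}

\subsection{Identification}

Let $\theta,\theta'$ be regular cores, with primes marking the objects of $\theta'$. Let $\varphi_1,\varphi_2$ be analytic maps from open balls $\Omega_1,\Omega_2\subset\R^d$ into $\R^d$. Consider the prompts
\begin{equation}\label{eq:prompts}
(x),\quad(y),\quad(e_c,x),\quad(e_c,y),\quad(x,\underbrace{y,\dots,y}_{k})\quad(1\le k\le r).
\end{equation}
Say that $(\varphi_1,\varphi_2)$ \emph{translates} $\theta$ into $\theta'$ if, for all $(x,y)\in\Omega_1\times\Omega_2$, the output of $\theta$ on each of these prompts equals the output of $\theta'$ on the prompt obtained by substituting $\varphi_1(x),\varphi_2(y),e'_c$ for $x,y,e_c$. Assume this for the rest of the section. Identification takes three steps.

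\medskip\noindent\textbf{Step 1: Continue the translation to large inputs.}
Put $T=U'^{-1}U$, and let it act on both components of $\Phi$. Then $T\Phi=\Phi'\circ\varphi_i$ on $\Omega_i$. Define
\begin{equation}\label{eq:E}
E=\Sigma\cup\Xi\cup\{y\notin\Sigma:T\Phi(y)\in\Phi'(\Sigma')\}.
\end{equation}
Outside $\Sigma$, the map $T\Phi$ is locally injective and hence finite-to-one. Therefore $\dim E\le d-2$.

The map $G'(y)-y$ is bounded, and its derivative is $O(1/|y|)$. By the contraction principle, every sufficiently large vector has exactly one preimage under $G'$. So $\varphi=G'^{-1}\circ G$ is defined and analytic outside a large ball.

\begin{proposition}[Continuation]\label{prop:cont}
We have $U'=U$. Each $\varphi_i$ continues analytically along a ray and eventually coincides with $\varphi$. For all sufficiently large $x,y$ and $1\le k\le r$ copies of $y$,
\begin{equation}\label{eq:large}
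F(x,y,\dots,y)-G(y)=F'(\varphi(x),\varphi(y),\dots,\varphi(y))-G'(\varphi(y)).
\end{equation}
\end{proposition}

\begin{proof}
Choose $y_0\in\Omega_i\setminus E$. By dimension, for almost every $\xi\in\Sph$ the ray $y(s)=y_0+s\xi$, $s\ge0$, avoids $E$, and $T\xi\notin N(G'(\Xi'))$. Fix such a $\xi$. The identity $T\Phi=\Phi'\circ\varphi_i$ persists under continuation.

Suppose continuation along the ray stops at $s^*<\infty$. Put $y^*=y(s^*)$ and take $s_n\uparrow s^*$. If $\varphi_i(y(s_n))$ is unbounded, the two components of $\Phi'$ approach each other along a subsequence. Then $y^*\in\Xi$, a contradiction. So a subsequence converges to some $y'$ with $\Phi'(y')=T\Phi(y^*)$. Since $y^*\notin E$, we have $y'\notin\Sigma'$, and one component of $\Phi'$ is analytically invertible near $y'$. Composing this inverse with the same component of $T\Phi$ gives an analytic map on a ball around $y^*$. It agrees with $\varphi_i$ near $y(s_n)$ for large $n$ in the subsequence, so it continues $\varphi_i$ past $s^*$. Hence $\varphi_i$ continues along the whole ray.

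As $s\to\infty$, we have $\Phi(y(s))\to(\xi,\xi)$. A finite limit point $y'$ of $\varphi_i(y(s))$ would satisfy $y'\in\Xi'$ and $N(G'(y'))=T\xi$, which was excluded. So $|\varphi_i(y(s))|\to\infty$, and $|T\xi|=1$. This holds for almost every $\xi$, so $T$ is orthogonal. It is also triangular with positive diagonal, so $T=I$.

Now $G'\circ\varphi_i=G$, so $\varphi_i=\varphi$ far along the ray. Continue the identities for the prompts $(x,y,\dots,y)$ along the two rays in turn. This gives \eqref{eq:large} on an open set of large pairs. The exterior of a ball is connected, so it holds for all large pairs.
\end{proof}

\noindent\textbf{Step 2: Recover the heads.}
Large inputs make the sublayers act in parallel. For $\zeta\in\Sph$ and $t\downarrow0$,
\[
N(\zeta/t+b+O(t))=\zeta+t\,\Pi_\zeta b+O(t^2).
\]
Let $\mathbf f_l$ be the increment of sublayer $l$ as a function of the normalized vectors. Suppose the prompt is $\zeta/t+\psi+t\chi+O(t^2)$, with a unit vector $\zeta_i$ at each position. By induction on the sublayers, the final vectors are
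\begin{equation}\label{eq:expand}
\frac{\zeta}{t}+\psi+\sum_l\mathbf f_l(\zeta)
+t\Bigl(\chi+\sum_lD\mathbf f_l(\zeta)\Bigl[\Pi\Bigl(\psi+\sum_{l'<l}\mathbf f_{l'}(\zeta)\Bigr)\Bigr]\Bigr)+O(t^2),
\end{equation}
where $\Pi$ acts as $\Pi_{\zeta_i}$ at position $i$.

Write $f_j(\eta)$ for the output of unit $j$ on the single normalized vector $\eta$; for a head this is $V_j\eta$. For $\eta$ near $\Sph$, both $tG(\eta/t)$ and $tG'(\eta/t)$ extend analytically to $t=0$, where they equal $\eta$. The implicit function theorem and \eqref{eq:expand} give, for $\eta\in\Sph$,
\begin{equation}\label{eq:psi}
\varphi(\eta/t)=\eta/t+\psi(\eta)+t\chi(\eta)+O(t^2),\qquad\psi=\sum_jf_j-\sum_jf'_j .
\end{equation}

\begin{proposition}[Heads]\label{prop:heads}
After relabeling the heads across the whole network, $V'_h=V_h$ and $A'^{(k)}_h=A^{(k)}_h$ for all $h$ and $k$.
\end{proposition}

\begin{proof}
Put $x=\xi/t$ and $y=\eta/t$ in \eqref{eq:large}, and let $t\downarrow0$. The neurons and $\psi$ cancel. The left side tends to
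\begin{equation}\label{eq:mix}
\sum_hV_h(\xi-\eta)\,\sigma\Bigl(\eta^\top A_h^{(k)}\xi-\log\sum_{j=0}^{k-1}\exp\bigl(\eta^\top A_h^{(j)}\eta\bigr)\Bigr),
\end{equation}
and the right side tends to the same expression for $\theta'$. For $k=1$, the terms are $P_h\sigma(s_h)$ with
\[
P_h=V_h(\xi-\eta),\qquad s_h=\eta^\top A_h^{(1)}\xi-\eta^\top A_h^{(0)}\eta .
\]
By (a), Lemma~\ref{lem:sep} applies on $\Sph\times\Sph$ and pairs the heads. The $V_h$ of the sign-reversed pairs sum to zero, so there are no such pairs. Thus $V'_h=V_h$ and $s'_h=s_h$, and in particular $A'^{(1)}_h=A^{(1)}_h$.

For $2\le k\le r$ and almost every fixed $\eta$, the scores in \eqref{eq:mix} are nonconstant affine functions of $\xi$, distinct up to sign, in each network. Lemma~\ref{lem:sep} again pairs the heads. Paired heads have the same value matrix up to sign, so by (a) each head is paired with itself, without reversal. Hence $\eta^\top A'^{(k)}_h=\eta^\top A^{(k)}_h$. Finally, by the Cayley--Hamilton theorem, every power of the invertible matrix $R$ is a linear combination of $R,\dots,R^r$.
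\end{proof}

\noindent\textbf{Step 3: Recover the order of the heads and the neurons.}
The next term of the expansion records which units come before each head.

\begin{proposition}[Blocks]\label{prop:blocks}
Each head lies in the same block in both networks. After relabeling the neurons within each block, $w'_g=w_g$ and $C'_g=C_g$.
\end{proposition}

\begin{proof}
Take $k=1$ and write $\sigma_h=\sigma(s_h)$. On the normalized pair $(\xi,\eta)$, head $h$ returns $f_h(\eta)+P_h\sigma_h$ at the second position. Write $i\prec j$ if unit $i$ lies in an earlier sublayer than unit $j$. Put
\[
m_j=\sum_{i\prec j}f_i,\qquad I_j=\sum_{\text{heads }h\prec j}P_h\sigma_h .
\]
By \eqref{eq:expand}, the coefficient of $t$ on the left of \eqref{eq:large} is
\begin{equation}\label{eq:second}
\sum_{\text{units }j}Df_j(\eta)[\Pi_\eta I_j]
+\sum_{\text{heads }j}D(P_j\sigma_j)\bigl[\Pi_\xi m_j(\xi),\,\Pi_\eta(m_j(\eta)+I_j)\bigr].
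\end{equation}
On the right, $\chi$ cancels. The coefficient is \eqref{eq:second} for $\theta'$, with its order $\prec'$ and with $m'_j=\psi+\sum_{i\prec'j}f'_i$.

Let $\mathbb F$ be generated over $\mathbb K$ by $e^{w\cdot\xi}$ and $e^{w\cdot\eta}$, where $w$ ranges over the gate vectors of both networks. By (a), no nontrivial integer combination of the $s_h$ is a function of $\xi$ plus a function of $\eta$. Lemma~\ref{lem:sep}, applied to the $s_h$ together with a basis of the group generated by these gate scores, shows that the $\sigma_h$ are algebraically independent over $\mathbb F$.

Since $D\sigma_j=(\sigma_j-\sigma_j^2)Ds_j$, expression \eqref{eq:second} is a polynomial in the $\sigma_h$ over $\mathbb F$. Its terms divisible by $\sigma_j^2$ add up to $-P_j\sigma_j^2$ times
\begin{equation}\label{eq:coef}
Ds_j\bigl[\Pi_\xi m_j(\xi),\Pi_\eta m_j(\eta)\bigr]+\sum_{\text{heads }h\prec j}\sigma_h\,Ds_j[0,\Pi_\eta P_h].
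\end{equation}
So \eqref{eq:coef} is the same for both networks. Here
\begin{equation}\label{eq:Ds}
Ds_j[a,b]=\eta^\top A_j^{(1)}a+b^\top A_j^{(1)}\xi-b^\top\bigl(A_j^{(0)}+A_j^{(0)\top}\bigr)\eta .
\end{equation}

\emph{Order of the heads.} I claim that $Ds_j[0,\Pi_\eta P_h]$ is not identically zero. Suppose it is. For fixed $\eta$, it is a polynomial of degree at most two in $\xi$ that vanishes on $\Sph$. Its quadratic part $(V_h\xi)^\top\Pi_\eta A_j^{(1)}\xi$ is therefore a multiple of $|\xi|^2$. The multiple is zero, because $\Pi_\eta A_j^{(1)}$ is singular. Choose $\xi$ with $p=V_h\xi\ne0$ and $q=A_j^{(1)}\xi\ne0$. Then $p\cdot q=(p\cdot\eta)(q\cdot\eta)$ on $\Sph$. Taking $\eta\perp p$ gives $p\cdot q=0$, and then $(p\cdot\eta)(q\cdot\eta)$ vanishes identically, which is impossible.

The coefficient of $\sigma_h$ in \eqref{eq:coef} thus reveals whether $h\prec j$. Every block has $H$ heads, so each head lies in the same block in both networks.

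\emph{Neurons.} Let $\Psi_l$ be the sum of $f_g$ over the neurons of block $l$. By \eqref{eq:psi}, a head $j$ in block $l$ satisfies
\[
m'_j-m_j=\sum_{l'\ge l}(\Psi_{l'}-\Psi'_{l'}).
\]
Let $b_l(\eta)$ be $\Pi_\eta$ applied to this difference at $\eta$. The constant terms of \eqref{eq:coef} give $Ds_j[b_l(\xi),b_l(\eta)]=0$. Subtract this equation at two values $\xi,\tilde\xi$. By \eqref{eq:Ds}, $b_l(\eta)^\top A_j^{(1)}(\xi-\tilde\xi)$ is linear in $\eta$. These differences span $\R^d$, so (b) shows that $b_l$ is linear. Taking successive differences in $l$, each $\Pi_\eta(\Psi_l-\Psi'_l)(\eta)$ is linear in $\eta$.

Apply Lemma~\ref{lem:sep} on $\Sph$, with scores $w_g\cdot\eta$ and coefficients $(w_g\cdot\eta)\Pi_\eta C_g\eta$. It pairs the neurons of block $l$. The sum of the coefficients over the reversed pairs is linear and also even in $\eta$, so it is zero. By (a), there are no reversed pairs. Hence $w'_g=w_g$ and $\Pi_\eta(C_g-C'_g)\eta=0$ for all $\eta$. Every vector is then an eigenvector of $C_g-C'_g$, so this matrix is scalar. Its rank is at most $2<d$, so it is zero.
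\end{proof}

\begin{theorem}[Laboratory Identification]\label{thm:lab}
Suppose $(\varphi_1,\varphi_2)$ translates a regular core $\theta$ into a regular core $\theta'$. Then $U'=U$, corresponding sublayers have the same effective weights up to a permutation of their units, and $\varphi_1$ and $\varphi_2$ are the identity.
\end{theorem}

\begin{proof}
The first two claims are Propositions~\ref{prop:cont}--\ref{prop:blocks}. They give $G'=G$, so $\varphi$ is the identity. Each $\varphi_i$ is an analytic continuation of $\varphi$, so it is the identity too.
\end{proof}

\section{Field Data}\label{sec:field}

Now only text is available. The main task is to show that texts over $\W_0$ leave countably many possibilities for the core.

\subsection{Texts as Menus}

Let $\mathcal R$ be the closure of $\{R^k:k\ge1\}$. It is a compact group, with Haar probability measure $d\omega$. Regard a head's score matrices as the function $A_h(\omega)=Q_h^\top\omega K_h$ on $\mathcal R$. All such functions span a finite-dimensional space $\mathcal A$.

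Let $\widetilde\Theta$ be the space of effective core weights in which each $A_h$ may be any element of $\mathcal A$, and each $V_h$ and $C_g$ may be any matrix. Write $\eff:\Theta\to\widetilde\Theta$ for the natural polynomial map. Outputs are analytic on $\widetilde\Theta$. A dot will denote a derivative along a direction in this space.

Consider heads applied directly to vectors $z_v$, $v\in\W_0$. For tokens $q$ and $v$, and for $\mu\in\R^{\W_0}$, define
\begin{gather*}
u_h(q,v)=\int_{\mathcal R}\exp\bigl(z_q^\top A_h(\omega)z_v\bigr)\,d\omega,\\
Z_h(\mu)=\sum_v\mu_vu_h(q,v),\qquad Y_h(\mu)=\sum_v\mu_vu_h(q,v)V_hz_v .
\end{gather*}
Suppose $\mu$ is a probability vector. Put $q$ in the last position, and draw the tokens at distances $1,2,\dots$ before it independently from $\mu$. The powers of $R$ equidistribute in $\mathcal R$. By the strong law of large numbers, there is a realization along which the average of every continuous function of $(R^k,\text{token at distance }k)$ converges to its integral. Along the resulting texts of increasing length,
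\begin{equation}\label{eq:limit}
\text{output of head }h\ \longrightarrow\ Y_h(\mu)/Z_h(\mu).
\end{equation}
The derivatives with respect to $z_v,A_h,V_h$ converge as well, since they are built from averages of the same kind. In the limit, head $h$ is a Luce rule with utility $u_h(q,\cdot)$ and a denominator that is additive in the menu $\mu$.

Call a collection of heads \emph{separated} if the $z_v$ affinely span $\R^d$ and, for all tokens $q$ and $v\ne v'$, the vectors $V_h(z_v-z_{v'})$ are nonzero and the ratios $\lambda_h=u_h(q,v')/u_h(q,v)$ are distinct across heads.

\begin{lemma}[Menu Variation]\label{lem:menu}
Take a separated collection of heads and a variation of $(z_v,A_h,V_h)$. Suppose that, on texts over $\W_0$, the derivative of their total output at the last position depends only on the last token.
\begin{enumerate}
\item Every $V_h(z_v-z_{v'})$ has derivative zero.
\item If all $\dot z_v=0$, then all $\dot V_h=0$ and $\dot A_h=0$.
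\end{enumerate}
\end{lemma}

\begin{proof}
Fix $q,v,v'$, and let $\mu$ put weights in proportion $m:1$ on $v$ and $v'$. With $P_h=V_h(z_v-z_{v'})$, the limit \eqref{eq:limit} is $V_hz_{v'}+P_hm/(m+\lambda_h)$. Therefore
\[
\sum_h\Bigl(\dot P_h\frac m{m+\lambda_h}-P_h\dot\lambda_h\frac m{(m+\lambda_h)^2}\Bigr)
\]
is constant for $m>0$, and hence as a rational function. The double pole at $-\lambda_h$ gives $\dot\lambda_h=0$. The simple pole then gives $\dot P_h=0$. This proves part 1. If $\dot z_v=0$ for all $v$, it also gives $\dot V_h=0$.

To reach $A_h$, fix $k\ge1$ and put $p_h(v)=\exp(z_q^\top A_h^{(k)}z_v)$. In the text of length $n$, place $v$ at distance $k$ from the end. Head $h$ then returns
\[
\bar o_n+\frac{p_h(v)(V_hz_v-\bar o_n)}{n\bar Z_n+p_h(v)},
\]
where $n\bar Z_n$ is the total weight of the other positions and $\bar o_n$ is their weighted average value. Subtract the same expression with $v'$ in that position, and multiply by $n$. We have $\bar Z_n\to Z_h(\mu)$ and $\bar o_n\to Y_h(\mu)/Z_h(\mu)$, together with their derivatives. So the scaled difference converges, with its derivative, to
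\[
(m+1)\,P_h\,\frac{\lambda_hp_h(v)+m\,p_h(v')}{u_h(q,v)\,(m+\lambda_h)^2}.
\]
The two texts end in the same token, so the derivatives of these limits sum to zero over $h$. Divide by $m+1$ and use $\dot P_h=0$ and $\dot\lambda_h=0$. Each summand vanishes at infinity and has no pole except at $-\lambda_h$, so each is zero.

It follows that $p_h(v)/u_h(q,v)$ and $p_h(v')/u_h(q,v)$ have derivative zero. Their ratio gives $z_q^\top\dot A_h^{(k)}(z_v-z_{v'})=0$. Letting the tokens vary gives $\dot A_h^{(k)}=0$ for all $k\ge1$, and so $\dot A_h=0$ by density.
\end{proof}

The next lemma collects the generic conditions needed to apply menu variation.

\begin{lemma}\label{lem:gen}
Put $z_v=N(e_v)$ and fix $q\in\W_0$. For almost every choice of embeddings and of finitely many attention sublayers, the following hold.
\begin{enumerate}
\item All the heads together are separated.
\item For the heads $1,\dots,H$ of the first sublayer, the linear map $\mu\mapsto(Z_1,\dots,Z_H,\sum_hY_h)$ is onto $\R^{H+d}$.
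\item If $\beta^\top$ is the first row of $V_1$, the $2d+1$ rows $\bigl(1,\,z_v^\top,\,\beta^\top DN(e_v)\bigr)$, $v\in\W_0$, are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Each requirement says that some analytic function is nonzero, so one example of each suffices.

In part 1, only $\lambda_h\ne\lambda_{h'}$ needs comment. Write $\tilde q$ for the last token. Take $Q_{h'}=0$, so that $\lambda_{h'}=1$. Take $K_hz_v=0\ne K_hz_{v'}$, and let $Q_hz_{\tilde q}$ be a large positive multiple of $K_hz_{v'}$. Then $\lambda_h>1$.

For part 2, let all $K_h$ equal one matrix $K$ of rank $r$. Take $Q_hz_q=hp$ for some $p\ne0$, and let the ranges of the $V_h$ span $\R^d$. Put $\bar u_h(z)=\int\exp(h\,p^\top\omega Kz)\,d\omega$. Suppose
\[
\textstyle\sum_h\bar u_h(z)(\alpha_h+\eta^\top V_hz)=0
\]
on the unit ball, and hence on $\R^d$. Whenever $p^\top Kz>0$,
\[
\log\bar u_h(sz)\sim sh\max_{\omega}p^\top\omega Kz\qquad(s\to\infty).
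\]
The largest $h$ with a nonzero affine coefficient would dominate along a generic such ray. So all $\alpha_h=0$ and $\eta=0$. Thus the $\bar u_h$ and the coordinates of $\sum_h\bar u_h(z)V_hz$ are $H+d$ independent functions. They remain independent on some $H+d\le2d$ points of the ball. Assign these points to tokens other than $q$.

For part 3, take $\beta\ne0$ and suppose $\alpha_0+\alpha\cdot N(y)+\beta^\top DN(y)b=0$ for all $y$. Letting $y\to\infty$ in every direction gives $\alpha_0=0$ and $\alpha=0$. Since $DN(y)$ is a positive multiple of $I-N(y)N(y)^\top$, we get $\beta\cdot b=(\beta\cdot z)(b\cdot z)$ on the ball, so $b=0$. The $2d+1$ functions are therefore independent, and remain so on some $2d+1$ points.
\end{proof}

\subsection{Identification}

Field identification also takes three steps.

\medskip\noindent\textbf{Step 1: Identify the core locally.}
Full rank of the Jacobian is an analytic condition, so it can be checked at one convenient core. I choose a core whose later sublayers are weak.

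\begin{proposition}[Local Identification]\label{prop:local}
There are a finite set $\T_0$ of texts over $\W_0$ and a core $\theta$ such that the map from $\widetilde\Theta$ to the outputs on $\T_0$ has injective derivative at $\eff(\theta)$.
\end{proposition}

\begin{proof}
Multiply the $V_h$ and $C_g$ of every sublayer after the first by a number $t$, and use their unscaled values as coordinates. Let $X$ be the last vector after the first sublayer, and let $\mathbf z$ be the whole normalized sequence at that stage. Then
\[
F=X+t\sum_{l\ge2}f_{(l)}(\mathbf z)+O(t^2),
\]
analytically in the weights, where $f_{(l)}$ is the increment of sublayer $l$ at the last position.

In the Jacobian of $UN(F)$, divide the columns of the later sublayers by $t$, and let $t\to0$. At each text, multiply by the inverse of $U\,DN(X)$. Since $DN(X)^{-1}=\sqrt{\varepsilon+|X|^2}\,(I+XX^\top/\varepsilon)$, the limit is
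\begin{equation}\label{eq:Lambda}
\underbrace{\dot X+SX+\varepsilon^{-1}(X^\top SX)X}_{\Lambda_1}+\sum_{l\ge2}\Lambda_l .
\end{equation}
Here $S=U^{-1}\dot U$ is lower triangular, and $\Lambda_l$ is the derivative of $f_{(l)}$ in its own weights, with $\mathbf z$ fixed. Each $\Lambda_l$ is a linear map from variations to functions on texts. If \eqref{eq:Lambda} is injective, then it is injective on finitely many texts, and so is the Jacobian for small $t\ne0$. It therefore suffices to choose weights for which each $\Lambda_l$ is injective and their images form a direct sum.

Let $\nu=\dim\widetilde\Theta$. Choose embeddings, a first sublayer, and $\nu+1$ further \emph{candidate} attention sublayers satisfying Lemma~\ref{lem:gen}. Multiply the $V_h$ of the first sublayer by a number $t_1$. When $t_1=0$, the sequence $\mathbf z$ consists of the vectors $z_v$. By Lemma~\ref{lem:menu}, the derivative of the candidates' total output in all their weights is then injective. This is witnessed by finitely many texts, so it persists for small $t_1$. Fix such a $t_1\ne0$. The first sublayer still satisfies Lemma~\ref{lem:gen}.

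\emph{The first sublayer.} Suppose $\Lambda_1=0$ on all texts. By \eqref{eq:limit}, the same identity holds for
\[
X(\mu)=e_q+\sum_hY_h(\mu)/Z_h(\mu)
\]
on the simplex. It is rational and homogeneous in $\mu$, so it extends to signed menus. Given $\xi\in\R^d$, Lemma~\ref{lem:gen} provides menus $\mu_0,\mu_1$ with $Z_h(\mu_0)=0$ and $Z_h(\mu_1)=1$ for every $h$, and with $\sum_hY_h(\mu_0)=\xi$. At $\mu=\mu_0+s\mu_1$, we have $X=\xi/s+O(1)$ and $\dot X=O(s^{-2})$ as $s\to0$. The term of order $s^{-3}$ gives $(\xi^\top S\xi)\xi=0$. So $S$ is skew-symmetric and triangular, which means $S=0$.

Now $\dot X=0$ on all texts. By Lemma~\ref{lem:menu}, every $V_h(z_v-z_{v'})$ has derivative zero. On one-token texts, $X=e_v+\sum_hV_hz_v$. It follows that $\dot e_v=b$ for a single vector $b$. The first row of $V_1$ then shows that $\dot\beta\cdot z_v+\beta^\top DN(e_v)b$ does not depend on $v$. Part 3 of Lemma~\ref{lem:gen} gives $b=0$. Part 2 of Lemma~\ref{lem:menu} now gives $\dot V_h=0$ and $\dot A_h=0$. Thus $\Lambda_1$ is injective.

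\emph{Candidate feed-forward sublayers.} On the affine space where all $Z_h=1$, the map $X(\mu)$ is affine and onto $\R^d$. Its Jacobian therefore has rank $d$ at generic positive $\mu$. Hence the closure of the values of $N(X)$ on texts contains an open set, and an analytic identity in these values holds for all $z\in\R^d$.

Take $\nu+1$ candidate feed-forward sublayers, with all $C_g\ne0$ and all $w_g$ independent over $\mathbb Q$. With $\sigma_g=\sigma(w_g\cdot z)$, the derivative of their total output is
\[
\sum_g\bigl[(w_g\cdot z)\dot C_gz+(\dot w_g\cdot z)C_gz\bigr]\sigma_g
+\sum_g(w_g\cdot z)(\dot w_g\cdot z)\,C_gz\,(\sigma_g-\sigma_g^2).
\]
Suppose it vanishes. By Lemma~\ref{lem:sep}, the coefficient of $\sigma_g^2$ gives $\dot w_g=0$, and the coefficient of $\sigma_g$ then gives $\dot C_g=0$.

\emph{Selection.} For each type of sublayer, we now have $\nu+1$ candidates with injective derivatives whose images form a direct sum. A space of dimension at most $\nu$ can meet at most $\nu$ of these images nontrivially. Choose the later sublayers one at a time, each time taking a candidate whose image meets the sum of the preceding images only in zero. This makes \eqref{eq:Lambda} injective.
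\end{proof}

\noindent\textbf{Step 2: Count the rivals.}
Local identification at generic points does not by itself exclude degenerate rivals. Sard's theorem does.

\begin{proposition}[Countably Many Rivals]\label{prop:count}
For almost every core $\theta$, all cores with the same outputs as $\theta$ on $\T_0$ are regular, and they have only countably many distinct effective weights.
\end{proposition}

\begin{proof}
Let $p$ be the maximal rank of $D\eff$. By analyticity, the injectivity in Proposition~\ref{prop:local} holds at $\eff(\theta)$ for almost every $\theta$. So some $p$ coordinates of the outputs on $\T_0$ define an analytic map $f:\Theta\to\R^p$ that is a submersion almost everywhere. In particular, preimages of null sets under $f$ are null.

Wherever $Df$ has rank $p$, we have $\ker Df=\ker D\eff$, because $f$ factors through $\eff$. Near such a point, choose a coordinate box whose first $p$ coordinates are $f$. On this box, $\eff$ depends only on $f$. Regularity depends only on $\eff$, so the irregular cores in the box form a product of a subset of $\R^p$ with the remaining coordinates. That subset is null by Proposition~\ref{prop:reg}. Countably many boxes cover the points of rank $p$, and the critical values of $f$ are null by Sard's theorem.

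Hence, for almost every $\theta$, every point of the fiber $f^{-1}(f(\theta))$ is a regular core at which $Df$ has rank $p$. The map $\eff$ is constant on the intersection of this fiber with each box.
\end{proof}

\noindent\textbf{Step 3: Eliminate the rivals with two more tokens.}
Take distinct tokens $v,v'\notin\W_0$, with embeddings $x,y$. The prompts \eqref{eq:prompts} are then texts. Let $\T_1$ consist of these texts together with $\T_0$.

\begin{proposition}[Two More Tokens]\label{prop:two}
For almost every $(\theta,x,y)$, any $(\theta',x',y')$ with the same outputs on $\T_1$ has $U'=U$, $x'=x$ and $y'=y$, and has the same effective sublayer weights up to permutations within sublayers.
\end{proposition}

\begin{proof}
The exceptional set is definable and hence measurable. By Fubini's theorem, it suffices to fix $\theta$ as in Proposition~\ref{prop:count} and prove the claim for almost every $(x,y)$. There are countably many effective rivals, so we may also fix $\theta'$. Both cores are regular. Discard the null set on which $x$ or $y$ lies in the set $E$ of \eqref{eq:E}.

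Suppose $(x',y')$ matches $(x,y)$. Then $\Phi'(x')=T\Phi(x)$, so $x'\notin\Sigma'$. Choose a rational ball around $x'$ on which a component of $\Phi'$ is a diffeomorphism onto its image. Choose a rational ball $\Omega_1$ containing $x$ that the same component of $T\Phi$ maps into this image. Composition gives an analytic map $\varphi_1$ on $\Omega_1$ with $\varphi_1(x)=x'$. In the same way, we obtain $\varphi_2$ on $\Omega_2$ with $\varphi_2(y)=y'$.

Only countably many pairs $(\varphi_1,\varphi_2)$ arise in this way. For each pair, agreement on the prompts \eqref{eq:prompts} is a system of analytic equations on $\Omega_1\times\Omega_2$. If it does not hold identically, discard its null solution set. If it does, the pair translates $\theta$ into $\theta'$, and Theorem~\ref{thm:lab} gives the conclusion.
\end{proof}

\begin{theorem}[Field Identification]\label{thm:field}
Fix an architecture with $|\W|\ge2d+3$. There are a finite set $\T$ of texts and a closed set of measure zero in the space of weights with the following property. If a transformer lies outside this set, then every transformer of the same architecture with the same next-token probabilities on $\T$ is equivalent to it.
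\end{theorem}

\begin{proof}
For each pair of distinct tokens, choose $\W_0$ among the other tokens and form $\T_1$. Let $\T$ be the union of these sets; it contains all one-token texts.

For almost every transformer, $U$ is invertible and the vectors $N(G(e_v))$ span $\R^d$. The latter condition is analytic and holds when all sublayers vanish and the embeddings span. The outputs on $\T$ then span $\R^d$, so any rival also has an invertible $U'$. Normalize both transformers. The transformers with invertible $U$ form a smooth product of the orthogonal group with the normalized ones, so null sets lift to null sets.

Apply Proposition~\ref{prop:two} to each of the finitely many pairs of tokens. Outside a null set, the rival has the same $U$, the same sublayers up to permutations, and the same embedding for every token. The two transformers then have the same vectors $N(G(e_v))$. These span $\R^d$, so the log-odds also determine every $\gamma_v-\gamma_{v_0}$. The transformers are equivalent.

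Finally, the set of transformers with an inequivalent rival on $\T$ is definable and null, so its closure is null.
\end{proof}

A model with fewer blocks or fewer neurons is a special case of the architecture in which some output weights vanish. The theorem therefore also shows that no such model reproduces a generic transformer on text. The following example shows that the vocabulary must grow linearly with the width.

\begin{example}
Suppose $|\W|<d$, and choose $n\ne0$ orthogonal to every embedding. For a head in the first block with $Q_h\ne0$, choose $p$ with $Q_h^\top p\ne0$, and replace $K_h$ by $K_h+spn^\top$. No key computed from a text changes, so no probability changes. But $\|A_h^{(0)}\|\to\infty$ as $s\to\infty$, while equivalence preserves the list of these norms. Infinitely many inequivalent transformers thus behave identically on all texts.
\end{example}

\section{Conclusion}\label{sec:concl}

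Attention heads are Luce rules, and changing the composition of a text changes the menu from which they choose. This variation makes up for the analyst's inability to choose input vectors. Once the vocabulary is about twice the width, the next-token probabilities of a generic LLaMA-type decoder determine its embeddings, its heads, its neurons and the layer in which each unit sits.

The result concerns exact probabilities and does not provide an efficient algorithm. The set $\T$ is finite and depends only on the architecture, but the proof gives no explicit bound on the length of its texts. Tied embeddings, a compulsory initial token, and the exact vocabulary threshold between $d$ and $2d+3$ are not covered.

\begin{thebibliography}{99}

\bibitem[arXiv:2612.30743(2026)]{tokenid}
Full parameter extraction on multilayer transformers with discrete token-ID inputs. arXiv:2612.30743, 2026.

\bibitem[Bhattamishra et~al.(2026)]{bhatt}
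S.~Bhattamishra, K.~Shah, M.~Hahn, and V.~Kanade. Provably learning attention with queries. arXiv:2601.16873, 2026.

\bibitem[Carlini et~al.(2024)]{carlini}
N.~Carlini et~al. Stealing part of a production language model. In \emph{ICML}, 2024.

\bibitem[Chierichetti et~al.(2018)]{chierichetti}
F.~Chierichetti, R.~Kumar, and A.~Tomkins. Learning a mixture of two multinomial logits. In \emph{ICML}, 2018.

\bibitem[Fefferman(1994)]{fefferman}
C.~Fefferman. Reconstructing a neural net from its output. \emph{Revista Matem\'atica Iberoamericana}, 10:507--555, 1994.

\bibitem[Henry et~al.(2025)]{henry}
N.~W. Henry, G.~L. Marchetti, and K.~Kohn. Geometry of lightning self-attention: Identifiability and dimension. In \emph{ICLR}, 2025.

\bibitem[Kim and Kim(2026)]{kim}
S.~Kim and I.~Kim. Provably learning multi-head attention with queries. arXiv:2608.03294, 2026.

\bibitem[Konda(2026a)]{kondaA}
P.~V. Konda. The identifiability and observability of deep normalized attention. arXiv:2610.09620, 2026.

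\bibitem[Konda(2026b)]{kondaB}
P.~V. Konda. Identifiability of LLaMA-style decoders. arXiv:2612.02679, 2026.

\bibitem[Luce(1959)]{luce}
R.~D. Luce. \emph{Individual Choice Behavior}. Wiley, 1959.

\bibitem[Roeder et~al.(2021)]{roeder}
G.~Roeder, L.~Metz, and D.~P. Kingma. On linear identifiability of learned representations. In \emph{ICML}, 2021.

\bibitem[Sarangi et~al.(2026)]{sarangi}
S.~Sarangi, Y.~Sverdlov, A.~Dayan, H.~Maron, and N.~Dym. Finite probes suffice: Identifiability and universality for weight-space learning. arXiv:2609.33901, 2026.

\bibitem[Sontag(2002)]{sontag}
E.~D. Sontag. For differential equations with $r$ parameters, $2r+1$ experiments are enough for identification. \emph{Journal of Nonlinear Science}, 12:553--583, 2002.

\bibitem[Suleymanov(2026)]{suleymanov}
E.~Suleymanov. A revealed preference framework for AI alignment. arXiv preprint, March 2026.

\bibitem[Sussmann(1992)]{sussmann}
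H.~J. Sussmann. Uniqueness of the weights for minimal feedforward nets with a given input-output map. \emph{Neural Networks}, 5:589--593, 1992.

\bibitem[Touvron et~al.(2023)]{touvron}
H.~Touvron et~al. LLaMA: Open and efficient foundation language models. arXiv:2302.13971, 2023.

\bibitem[van den Dries(1998)]{dries}
L.~van den Dries. \emph{Tame Topology and O-minimal Structures}. Cambridge University Press, 1998.

\bibitem[Vuckovic et~al.(2020)]{vuckovic}
J.~Vuckovic, A.~Baratin, and R.~Tachet des Combes. A mathematical theory of attention. arXiv:2007.02876, 2020.

\bibitem[Wilkie(1996)]{wilkie}
A.~J. Wilkie. Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function. \emph{Journal of the American Mathematical Society}, 9:1051--1094, 1996.

\end{thebibliography}

\end{document}
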